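\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{amsfonts}

\renewcommand{\baselinestretch}{1.1}
\allowdisplaybreaks

\newcommand{\CP}[1]{{\mathbb{CP}}^{#1}}
\newcommand{\RP}[1]{{\mathbb{RP}}^{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\centerline{\Large \bf Strictly Almost K\"ahler Solutions of}
\vskip0.15cm
\centerline{\Large \bf Background Independent Quantum Mechanics}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Jejjala, Minic, and Tze proposed that the space of quantum events obeys
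Einstein--Yang--Mills equations sourced by the Hamiltonian, that its metric
and symplectic form define a non-integrable almost complex structure, and
that canonical quantum theory returns at infinite Planck energy.
We prove that these three demands can be met together.
For every $n\ge2$, and all couplings outside a discrete set, the field
equations have exact, real analytic solutions on $\CP{n}$ that depend on a
free function and converge to the Fubini--Study geometry as
$E_p\to\infty$.
At finite $E_p$ they admit no nonconstant holomorphic function, even
locally.
We also derive a sum rule, valid without any symmetry, by which the mean
energy of the source bounds the failure of integrability.
\end{abstract}

\newpage

\noindent
The General Theory of Relativity is understood through its solutions.
Flat space satisfies Einstein's equations, but the new physics lies in the
solutions that are curved.
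The same holds for any attempt to make the geometry of quantum theory
dynamical.
Its field equations must have solutions other than the geometry from which
it starts.

Canonical quantum mechanics is the K\"ahler geometry of $\CP{n}$, on which
Schr\"odinger evolution can be read as the motion of a particle carrying
Yang--Mills charge \cite{geomqm}.
Jejjala, Minic, and Tze \cite{jmt}, building on \cite{mt,mtT}, let this
charge act back on the geometry.
Their proposal makes three demands.
The metric and gauge field on the space of quantum events satisfy
Einstein--Yang--Mills equations with the Hamiltonian as source.
The metric is compatible with a symplectic form, and the resulting almost
complex structure is non-integrable, so that the geometry is {\it strictly}
almost K\"ahler.
The Fubini--Study geometry is recovered when the Planck energy $E_p$ tends
to infinity.
The consistency of these demands is assumed in \cite{jmt}, and no solution
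meeting them is given.

The program has since been developed under the name of gravitized quantum
theory \cite{jkm,bhmm,hm}, with emphasis on its phenomenology.
As far as we know, the Fubini--Study geometry remains the only solution
identified there.
The deformations studied in \cite{an} are homogeneous K\"ahler--Einstein
spaces.
The Einstein--Maxwell metrics of \cite{lebrun} and the coupled equations of
\cite{agg} also have integrable complex structures.

There is reason to doubt that the demands are consistent at all.
Sekigawa proved that a compact almost K\"ahler Einstein manifold of
non-negative scalar curvature is K\"ahler \cite{sekigawa}, and Xie has
recently extended this to complete gradient shrinking Ricci solitons
\cite{xie}.
Even locally, compatibility with a symplectic form makes the Einstein
equations overdetermined \cite{ad}.
A freely prescribed stress tensor would remove the difficulty, but the
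source in \cite{jmt} is far from free.
One vector field and one Hermitian matrix field must supply both the
Yang--Mills current and the matter stress.
We will show that this is enough.

Let $g_0$ be the Fubini--Study metric of holomorphic sectional curvature
$4$ on $\CP{n}$, $n\ge2$, and let $\omega$ be its K\"ahler form.
Let $\cL$ be the tautological line bundle and $\cQ=\cL^\perp$.
Projection from $\C^{n+1}$ defines the canonical $U(n)\times U(1)$
connection $\cA_0$ on $\cQ\oplus\cL$.
The unknowns are a metric $g=\omega(\cdot,J\cdot)$ with $J^2=-1$, a
$U(n)\times U(1)$ connection $\cA$ of curvature $iF$, a block diagonal
Hermitian field $H$, and a vector field $u$.
The equations are
\begin{align}
R_{ab}-\tfrac12 Rg_{ab}-\lambda g_{ab}&=\kappa\,T_{ab},\label{ein}\\
D_aF^{ab}&=\frac1{E_p}Hu^b,\label{ym}
\end{align}
with the stress tensor of \cite{mtT}, which in standard index order reads
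\begin{equation}
T_{ab}=\Tr\Big(F_{ac}F_b{}^c-\tfrac14 g_{ab}F_{cd}F^{cd}
+\frac1{2E_p}Hu_au_b\Big).
\end{equation}
The constant $\kappa\neq0$ records the size of the space of events.
Rescaling $g$, $H$, $u$, and $\lambda$ sets $|\kappa|=1$, and we allow
either sign.
The canonical geometry has $R_{ab}=2(n+1)g_{ab}$ and
$\Tr F_{ac}F_b{}^c=4(n+1)g_{ab}$.
It solves the equations at $E_p=\infty$ when
\begin{equation}
\lambda=-2(n^2-1)+2\kappa(n+1)(n-2).\label{lambda}
\end{equation}
We keep $\lambda$ at this value throughout.

For a unit vector $z\in\C^{n+1}$, put
\[
\Pi=1-zz^\dagger,\qquad Dz=\Pi\,dz,\qquad \zeta=\Pi\bar z,\qquad
w=|\zeta|^2=1-|z^Tz|^2 .
\]
Our $u$ will be the generator of the flow
\begin{equation}
i\,\frac{dz}{d\tau}=(zz^\dagger-\bar zz^T)\,z .\label{flow}
\end{equation}
The matrix in parentheses is constant along the flow, so each streamline
is an ordinary Schr\"odinger trajectory.
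We write $[\,\cdot\,]_0$ for the traceless part of an endomorphism of
$\cQ$.
The main result is the following.

\medskip
{\it For each $n\ge2$ there are a closed discrete set of exceptional
couplings and a two dimensional space $\cV$ of real polynomials with the
following property.
Let $\kappa\ne0$ be non-exceptional and let $k(w)$ be any real polynomial.
For all sufficiently small $\eps=1/E_p$, equations
\eqref{ein}--\eqref{lambda} have a solution $(g_\eps,\cA_\eps,H_\eps,u)$ on
$\CP{n}$, real analytic in the point and in $\eps$, such that:

{\rm(a)} The metric $g_\eps$ is compatible with $\omega$, and
$(g_\eps,\cA_\eps)$ is the canonical geometry at $\eps=0$.
The $su(n)$ part of $H_\eps$ is $(k+k_\eps)(w)\,[\zeta\zeta^\dagger]_0$,
with $k_\eps\in\cV$.

{\rm(b)} $H_\eps$ is parallel along $u$, and the rescaled velocity
$\tilde u=-(\Tr H_\eps/4E_p)\,u$ obeys the geodesic Schr\"odinger equation
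of {\rm\cite{jmt}},
\begin{equation}
\tilde u^b\nabla_b\tilde u^a=\frac1{2E_p}\Tr(H_\eps F^a{}_b)\,\tilde u^b .
\label{geo}
\end{equation}

{\rm(c)} Unless $k$ lies in a certain subspace of dimension at most five,
$\Tr H_0\not\equiv0$, and for small $\eps\ne0$ the Nijenhuis tensor of
$J_\eps$ is nonzero on an open dense set.
Every $J_\eps$-holomorphic function on a connected open set is then
constant.}
\medskip

\noindent
In particular, every sufficiently small $\kappa\neq0$ is allowed.
The proof reduces the equations by symmetry, solves their linearization up
to two integral conditions, and shows that a non-abelian charge can meet
both conditions.
The implicit function theorem then gives exact solutions.

We impose invariance under $O(n+1)$ and under complex conjugation, which
reverses $\omega$ and $u$ and acts antilinearly on the bundles.
Every ray has a representative $z=C\ve_1+iS\ve_2$, where
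$\ve_1,\dots,\ve_{n+1}$ is a real orthonormal frame, $C=\cos s$,
$S=\sin s$, and $0\le s\le\pi/4$.
Set
\[
m=n-1,\qquad x=\sin2s,\qquad r=\cos 2s,\qquad w=x^2,\qquad v=r^2=1-w .
\]
The singular orbits are $\RP{n}$ at $w=0$ and the quadric $z^Tz=0$ at
$v=0$.
For $i,j\ge3$ let $\sigma=\ve_2\cdot d\ve_1$, $\alpha_i=\ve_i\cdot d\ve_1$,
$\beta_i=\ve_i\cdot d\ve_2$, and $\Omega_{ij}=\ve_i\cdot d\ve_j$.
Then
\begin{gather*}
d\sigma=-\alpha_i\wedge\beta_i,\qquad
d\alpha+\Omega\wedge\alpha=\sigma\wedge\beta,\qquad
d\beta+\Omega\wedge\beta=-\sigma\wedge\alpha,\\
(d\Omega+\Omega\wedge\Omega)_{ij}=\alpha_i\wedge\alpha_j+\beta_i\wedge\beta_j .
\end{gather*}
We have $\omega=-\frac12d(x\sigma)$ and $u=x\,\partial_\sigma$, where
$\partial_\sigma$ is dual to $\sigma$.
Thus $\iota_u\omega=dw/4$, and $u$ preserves the volume form
$\omega^n/n!$, whose radial part is a constant times $x^m dx$.

The stabilizer of a regular point is generated by $O(m)$, by the sign
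change of $(\ve_1,\ve_2)$, and by conjugation combined with
$\ve_2\to-\ve_2$.
Under it $ds,\sigma,\alpha,\beta$ span inequivalent irreducible
representations.
An invariant symmetric tensor is therefore diagonal, with four eigenvalues
that we label $t,\sigma,\alpha,\beta$.
The invariant metrics compatible with $\omega$ are
\begin{equation}
g=dt^2+a^2\sigma^2+b^2\alpha_i^2+c^2\beta_i^2,\qquad
dt=\frac{dx}{2a},\quad b^2=\frac x2e^{\phi},\quad c^2=\frac x2e^{-\phi}.
\label{metric}
\end{equation}
For $g_0$ we have $t=s$, $(a,b,c)=(r,C,S)$, and $\phi=\phi_0=\log\cot s$.
A prime will denote $d/dt$ and a dot $d/dx$, and we put $\mu=ax^m$.

The $(1,0)$ forms are spanned by $\theta^0=dt-ia\sigma$ and
$\theta^i=b\alpha_i+ic\beta_i$.
The structure equations give
\begin{equation}
(d\theta^0)^{0,2}=0,\qquad
(d\theta^i)^{0,2}=\frac\nu4\,\bar\theta^0\wedge\bar\theta^i,\qquad
\nu=\phi'+\frac{2\sinh\phi}{a}.\label{nij}
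\end{equation}
The function $\nu$ thus carries the whole Nijenhuis tensor.
The Ricci eigenvalues of such metrics are found in eq.~(2.15) of
\cite{cglp}.
In our notation they are
\begin{gather*}
R_t=-\frac{a''}a-m\Big(\frac{b''}b+\frac{c''}c\Big),\qquad
R_\sigma=-\frac1\mu\Big(\frac{\mu a'}a\Big)'
+m\,\frac{a^4-(b^2-c^2)^2}{2a^2b^2c^2},\\
R_\alpha=-\frac1\mu\Big(\frac{\mu b'}b\Big)'+\frac{m-1}{b^2}
+\frac{b^4-(a^2-c^2)^2}{2a^2b^2c^2},
\end{gather*}
and $R_\beta$ follows by exchanging $b$ and $c$.
Substitute \eqref{metric} and define
$\chi=2m\cosh\phi-2x^{-m}\partial_x(x^ma^2)$.
The result is
\begin{equation}
\begin{aligned}
R_\sigma-R_t&=\frac m2\,\nu\Big(\nu-\frac{4\sinh\phi}a\Big),&
R_\sigma+R_t&=2\dot\chi-\frac m2\nu^2,\\
R_\alpha-R_\beta&=-\frac{(\mu\nu)'}\mu+\frac{2\cosh\phi}a\,\nu,\quad&
R_\alpha+R_\beta&=\frac{2\chi}x .
\end{aligned}\label{ricci}
\end{equation}

For the gauge field we use the unitary frame $(\ve_i,\ve_0,z)$, where
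$\ve_0=S\ve_1-iC\ve_2=\zeta/x$.
The action of the stabilizer shows that the general invariant connection is
\begin{equation}
\cA=\begin{pmatrix}\Omega-iB_1\sigma&p\alpha-iq\beta\\
-(p\alpha+iq\beta)^T&-iB_2\sigma\end{pmatrix}\oplus(-iB_3\sigma),
\end{equation}
with five real functions of $x$.
Its $su(n)$ part is described by $p$, $q$, and $B=B_1-B_2$.
Its two abelian parts are described by
\[
A=\frac{nB_3-mB_1-B_2}{n+1},\qquad Z=mB_1+B_2+B_3 .
\]
For $\cA_0$ we have $(p,q,B,A,Z)=(S,C,x,x,0)$.
The entries of the curvature are
\begin{align*}
(iF)_{j0}&=p'dt\wedge\alpha_j-iq'dt\wedge\beta_j
+(p-Bq)\,\sigma\wedge\beta_j-i(Bp-q)\,\sigma\wedge\alpha_j,\\
(iF)_{jl}&=(1-p^2)\,\alpha_j\wedge\alpha_l+(1-q^2)\,\beta_j\wedge\beta_l\\
&\qquad-ipq\,(\alpha_j\wedge\beta_l+\alpha_l\wedge\beta_j)
-i\delta_{jl}\,d(B_1\sigma),\\
(iF)_{00}&=2ipq\,\alpha_j\wedge\beta_j-i\,d(B_2\sigma),\qquad
(iF)_{zz}=-i\,d(B_3\sigma).
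\end{align*}
Introduce the orthonormal components
\begin{gather*}
P_1=\frac{p'}b,\qquad P_2=\frac{q'}c,\qquad
U_1=\frac{p-Bq}{ac},\qquad U_2=\frac{Bp-q}{ab},\\
X_1=\frac{1-p^2}{b^2},\qquad X_2=\frac{1-q^2}{c^2}.
\end{gather*}
In the canonical geometry $P_1=X_1=X_2=1$ and $P_2=U_1=U_2=-1$.
The following quantities vanish there:
\[
y_1=P_1+U_1,\quad y_2=U_2-P_2,\quad y=X_1-X_2,\quad
\ell=-2\dot B+\frac2x(2npq-mB).
\]
The eigenvalues of $\Sigma_{ab}=\Tr F_{ac}F_b{}^c$ satisfy
\begin{equation}
\begin{aligned}
\Sigma_\sigma-\Sigma_t&=2m\,[\,y_1(U_1-P_1)+y_2(U_2+P_2)\,],\\
\Sigma_\alpha-\Sigma_\beta&=2y_1(P_1-U_1)+2y_2(U_2+P_2)+2(m-1)\,y\,(X_1+X_2).
\end{aligned}\label{stress}
\end{equation}
The field $A$ contributes $4\frac{n+1}n\dot A^2$ to $\Sigma_t$ and
$\Sigma_\sigma$, and $4\frac{n+1}nA^2/x^2$ to $\Sigma_\alpha$ and
$\Sigma_\beta$.
The field $Z$ enters $\Sigma$ only quadratically.

The abelian parts of \eqref{ym} impose no restriction, because their
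currents already point along $u$.
The trace of \eqref{ym} reads
\begin{equation}
\eps\Tr H=-\frac4x\,\partial_x\Big(\dot Z+\frac{mZ}x\Big)
=-8\,\partial_w(n+2w\partial_w)\frac Zx ,\label{trace}
\end{equation}
and the same expression in $A$ gives the other central component of
$\eps H$.
We take these as definitions, following the old device of reading a source
off from its field \cite{synge}.
The matter stress has one nonzero eigenvalue, in the direction $\sigma$,
namely
\[
\rho=\tfrac12\,\eps\,|u|^2\Tr H,\qquad |u|^2=wa^2 .
\]

The $su(n)$ part of \eqref{ym} is restrictive.
With $|F|^2=\frac12\Tr F_{ab}F^{ab}$, the curvature entries give the
identity
\begin{equation}
\begin{aligned}
x^m|F_{su(n)}|^2={}&x^m\Big[2m(y_1^2+y_2^2)+m(m-1)y^2+\frac mn\ell^2\Big]\\
&+4m\,\partial_x\Big[x^{m-1}\Big(4pqB+2(1-p^2-q^2)-\frac mnB^2\Big)\Big].
\end{aligned}\label{action}
\end{equation}
The current of an invariant connection is invariant, so all its components
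are found by varying $p$, $q$, and $B$ in \eqref{action}.
It points along $u$ exactly when the first two variations vanish:
\begin{equation}
\begin{aligned}
-\frac1\mu\Big(\frac{\mu y_1}b\Big)'+\frac{y_1}{ac}+\frac{By_2}{ab}
-(m-1)\frac{py}{b^2}+\frac{q\ell}{bc}&=0,\\
\frac1\mu\Big(\frac{\mu y_2}c\Big)'-\frac{By_1}{ac}-\frac{y_2}{ab}
+(m-1)\frac{qy}{c^2}+\frac{p\ell}{bc}&=0.
\end{aligned}\label{pq}
\end{equation}
Differentiating $bc\,y=e^{-\phi}(1-p^2)-e^\phi(1-q^2)$ also gives the
Bianchi identity
\begin{equation}
(bc\,y)'=-2cp\,y_1-2bq\,y_2-\frac{2\cosh\phi}a\,bc\,y-bc\,(X_1+X_2)\,\nu .
\label{bianchi}
\end{equation}

Which of these fields are regular on the singular orbits?
We answer this by expanding in tensors that are manifestly real analytic on
$\CP{n}$.
Let $u^\flat=xv\sigma$ be the $g_0$-dual of $u$.
Listing eigenvalues relative to $g_0$ in the order
$(t,\sigma,\alpha,\beta)$, we have
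\begin{align*}
h_1&={\rm Re}\big(\,\overline{z^Tz}\;Dz^TDz\big)=(-v,\,v,\,r,\,-r),\\
h_2&=(u^\flat)^2-(dw/4)^2=(-wv,\,wv,\,0,\,0),\\
h_3&=|\zeta^\dagger Dz|^2=(w,\,w,\,0,\,0).
\end{align*}
Listing an $su(n)$ valued one-form by the change it makes in $(p,q,B)$, we
have
\begin{align*}
\Xi_1&=\big[\,\overline{z^Tz}\;Dz\,\zeta^\dagger-{\rm h.c.}\big]_0
=(rxC,\,-rxS,\,2xv),\\
\Xi_2&=\big[\,\Pi\,\overline{Dz}\,\zeta^\dagger-{\rm h.c.}\big]_0
=(xC,\,xS,\,2xv),\\
\Xi_3&=i\,[\zeta\zeta^\dagger]_0\,u^\flat=(0,\,0,\,x^3v).
\end{align*}
{\it Every real analytic invariant symmetric tensor is a combination of
$g_0,h_1,h_2,h_3$, and every such $su(n)$ valued one-form is a combination
of $\Xi_1,\Xi_2,\Xi_3$, with coefficients analytic in $w\in[0,1]$.}

To see this, expand on the regular set, where these tensors form bases,
and call the coefficients $c_j$, with $c_0$ multiplying $g_0$.
They are meromorphic in $s$.
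They are unchanged by $s\to-s$ and $s\to\pi/2-s$, since these reflections
preserve the orbit.
Hence they are meromorphic in $w$, with poles possible only at $w=0,1$.

For a symmetric tensor, the eigenvalues $c_0\pm rc_1$ are bounded, so $c_0$
and $c_1$ have no poles.
The remainder $c_2h_2+c_3h_3$ is therefore continuous.
At $\RP{n}$ the $t$ and $\sigma$ axes become normal and tangential
respectively, and both depend on the direction of approach.
Continuity forces $wvc_2$ and $wc_3$ to vanish there.
At the quadric they become the radial and angular axes of the normal plane,
so $wvc_2$ vanishes and $wc_3$ is bounded.
Thus $c_2$ and $c_3$ have no poles.

For a one-form, the off-diagonal components $x(c_2\pm rc_1)$ are bounded,
so $c_1$ and $c_2$ have no poles.
Since $|\Xi_3|$ is proportional to $x^3r$, the only possible singularity of
$c_3$ is a simple pole at $w=0$.
Near a real ray write $z\simeq\ve_1+i\mathbf n$.
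The leading term of $\Xi_3/w$ is proportional to
$[\mathbf n\mathbf n^T/|\mathbf n|^2]_0\,(\mathbf n\cdot d\ve_1)$.
This is homogeneous of degree one in $\mathbf n$ but not linear, so it is
not differentiable.
The pole is excluded, and the claim follows.

Accordingly we parametrize the fields by seven functions of $w$:
\begin{equation}
\begin{gathered}
g=g_0\exp(f_1h_1+f_2h_2),\qquad
(\cA-\cA_0)_{su(n)}=f_3\Xi_1+f_4\Xi_2+f_5\Xi_3,\\
A=x+xvf_6,\qquad Z=xvf_7 .
\end{gathered}\label{param}
\end{equation}
The metric is \eqref{metric} with $a^2=v\,e^{v(f_1+wf_2)}$ and
$\phi=\phi_0+rf_1$.
For analytic $f_j$ all the fields are real analytic on $\CP{n}$, including
the central parts of $H$ defined by \eqref{trace}.

Let $\cO_j$ be the Banach algebra of functions that are holomorphic on the
disc $|w-\frac12|<1$, real for real $w$, and continuous with $j$
derivatives on the closed disc.
Take $f_6\in\cO_1$ and the other $f_j$ in $\cO_2$.
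Set the $su(n)$ part of $\eps H$ equal to
$(\eps k+\hat k)[\zeta\zeta^\dagger]_0$, where $\hat k$ is a further
unknown in a space $\cV$ of polynomials chosen below.
Expand the difference of the two sides of \eqref{ein}, and of the $su(n)$
part of \eqref{ym}, in the bases above.
This gives seven coefficients, which we denote together by
$\Psi(f,\hat k,\eps)$.
The field equations are equivalent to $\Psi=0$.

The map $\Psi$ is analytic with values in $\cO_0^{\,7}$.
Indeed, $\cosh(rf_1)$ and $\sinh(rf_1)/r$ are entire in $(v,f_1)$.
Each coefficient is therefore a finite sum of elements of $\cO_0$, analytic
in the unknowns, multiplied by rational functions of $S,C$ whose
denominators contain only $S$, $C$, and $r$.
Averaging over the finite group generated by the two reflections turns
these into rational functions of $w$ with poles only at $0$ and $1$.
So $(wv)^M\Psi$ is analytic into $\cO_0^{\,7}$ for some fixed $M$.
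By the statement in italics its values are divisible by $(wv)^M$, and the
division is a bounded operation by the maximum principle.

We now linearize about the canonical geometry.
Write $\nu=xN$ and $y_\pm=y_1\pm y_2$, and let
\[
\Delta=4wv\,\partial_w^2+\big((2m+6)v-8w\big)\partial_w .
\]
This is the Laplacian of the unit sphere in $\R^{m+3}\times\R^4$, acting on
functions of the squared norm $w$ of the first factor.
Hence $\Delta-\gamma$ is a bijection of the functions analytic on $[0,1]$
for every $\gamma>0$.
To first order, \eqref{nij}, \eqref{ricci}, and \eqref{stress} give
\begin{gather}
N=2v(2\partial_wf_1-f_2),\quad
\delta\chi=-2xv(\Delta-m-4)f_1+x^{-m}\partial_x(x^{m+2}vN),\label{linmet}\\
R_\sigma-R_t=-2mN,\qquad
R_\alpha-R_\beta=\frac{2w}{vx^m}\,\partial_r(vx^mN),\label{linric}\\
\Sigma_\sigma-\Sigma_t=-4my_+,\qquad
\Sigma_\alpha-\Sigma_\beta=4\big(y_-+(m-1)y\big).\label{linstress}
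\end{gather}
Multiply the equations \eqref{pq} by $C$ and $S$ respectively, take their
difference and sum, and use $d/dt=-2x\,\partial_r$.
Together with \eqref{bianchi}, this yields
\begin{align}
w\,\partial_ry_++\frac{2-nv}r\,y_+-(m-1)\,y+r\ell&=0,\label{A}\\
w\,\partial_ry_-+\frac{1-mv}r\,y_-+(m-1)\,ry+\ell&=0,\label{B}\\
w\,\partial_ry-\frac{1+v}r\,y-y_++ry_-&=wN .\label{C}
\end{align}
When $N=0$ this system can be solved explicitly.
Put $y=r\eta$, obtain $y_+-ry_-$ from \eqref{C}, and eliminate $\ell$
between \eqref{A} and \eqref{B}.
The general solution is
\begin{equation}
y=r\eta,\qquad y_-=-\frac r2(\Delta-m-7)\eta,\qquad
y_+=ry_--2v\,\partial_w(w\eta),\label{eta}
\end{equation}
with $\eta$ arbitrary and $\ell$ given by \eqref{B}.

We also need to recover the connection from these quantities when the
metric is held at $g_0$.
Let $\xi=\delta(X_1+X_2)$.
Then $\eta=4(f_4-f_3)$ and $\eta+\xi=-4wf_3$.
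The linearized definitions of $y_1$, $y_2$, and $\ell$ are equivalent to
\eqref{C} with $N=0$ together with
\begin{gather}
\delta B=-\frac v2\,\dot\xi+B_*,\qquad
B_*=\frac r{2x}\,(ry_+-y_-+2y),\label{dB}\\
L\xi\equiv x^{-m}\partial_x(x^mv\dot\xi)-\frac{n(1+v)}w\,\xi
=\ell+2\dot B_*+\frac{2mB_*}x+\frac{2nry}w .\label{L}
\end{gather}

It is convenient to replace $f_1,f_2$ by $\kappa f_1,\kappa f_2$ and to
divide \eqref{ein} by $\kappa$.
The derivative of $\Psi$ with respect to $(f,\hat k)$ at the origin then
takes the form
\[
\LL_\kappa=\LL_0+\kappa\,\mathbb K .
\]
Here $\mathbb K$ collects the variation of the metric in the Yang--Mills
equation, in the stress tensor, and in the term of $\lambda g$
proportional to $\kappa$.
It involves at most one derivative of $f_1,f_2\in\cO_2$, so it is compact.
The operator $\LL_0$ is triangular.
The gauge field responds to its current on the fixed metric $g_0$, and the
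metric then responds to the resulting stress.
We will show in three steps that {\it $\LL_0$ is invertible for a suitable
two dimensional $\cV$}.

First, the linearized $su(n)$ Yang--Mills operator is a bijection of the
real analytic invariant one-forms.
The bundle $su(\cQ)$ has no nonzero invariant section, so these forms are
coclosed.
On them the operator agrees with its gauge fixed version, which is elliptic
and self-adjoint, and it suffices to show that the kernel is zero.
For fields of the form \eqref{param} we have $(p,q,B)=(0,1,0)$ at $x=0$,
and $p=q$, $B=1$ at $x=1$.
The last term of \eqref{action} therefore integrates to a constant.
An element of the kernel has vanishing second variation of the action, so
$y_1=y_2=\ell=0$.
Equation \eqref{C} makes $y$ a multiple of $r/w$, and boundedness gives
$y=0$.
Then $L\xi=0$, and $\xi$ vanishes at $w=0$.
Integrating $x^m\xi L\xi$ by parts gives $\xi=0$, and \eqref{dB} gives
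$\delta B=0$.
Hence $f_3=f_4=f_5=0$.

Second, we solve the Einstein part of $\LL_0$ for $f_1,f_2,f_6,f_7$.
Move the stress of the $su(n)$ field to the right-hand side, and call the
resulting analytic invariant tensor $\cE$.
By \eqref{linric}, the two differences of eigenvalues give
\begin{equation}
\partial_r(vx^mN)=\tfrac12\,vx^{m-2}(\cE_\alpha-\cE_\beta),\qquad
\rho=-2mN-(\cE_\sigma-\cE_t).\label{Nrho}
\end{equation}
Regularity at the quadric requires us to integrate the first equation from
$r=0$.
Since $(\cE_\alpha-\cE_\beta)/r$ is analytic in $v$, so is $N/v$ near
$v=0$.
This solution is analytic at $w=0$ if and only if
\begin{equation}
I_1(\cE)\equiv\int_0^1vx^{m-2}(\cE_\alpha-\cE_\beta)\,dr=0 .\label{I1}
\end{equation}
In that case $-2mN=\cE_\alpha-\cE_\beta=\cE_\sigma-\cE_t$ at $w=0$, while
$N=0=\cE_\sigma-\cE_t$ at $v=0$.
Thus $\rho/wv$ is analytic on $[0,1]$.
Two integrations of \eqref{trace} determine a unique analytic $Z/x$ that
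vanishes at $w=1$, and hence a unique $f_7$.

For the remaining two equations put
\[
Y=8\,\frac{n+1}n\,\delta A,\qquad K=\frac{\delta\chi-Y}x,
\]
and let $\cE_1=\frac12(\cE_t+\cE_\sigma+\rho)$ and
$\cE_2=\frac12(\cE_\alpha+\cE_\beta)$.
The variation of $A$ adds $\dot Y$ to $\Sigma_t,\Sigma_\sigma$ and $Y/x$ to
$\Sigma_\alpha,\Sigma_\beta$.
By \eqref{ricci}, the two equations become
\begin{equation}
x\dot K=\cE_1-\cE_2,\qquad
\partial_x(x^mY)=-2x^m(mK+\cE_1).
\end{equation}
By \eqref{param} and \eqref{linmet}, both $Y$ and $\delta\chi$ must be $xv$
times an analytic function of $w$.
Since $\cE_1=\cE_2$ at $w=0$, the first equation has a unique analytic
solution with $K=0$ at $x=1$.
The second has a unique solution with $Y/x$ analytic.
One integration by parts shows that this $Y$ vanishes at $x=1$ if and only
if
\begin{equation}
I_2(\cE)\equiv\int_0^1(\tr\cE+\rho)\,x^m\,dx=0 .\label{I2}
\end{equation}
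(With $N$ always integrated from $r=0$, this integral converges whether or
not \eqref{I1} holds.)
Now $Y$ gives $f_6$.
The invertibility of $\Delta-m-4$ in \eqref{linmet} gives $f_1$, and then
$f_2$.
The Einstein part is therefore solvable exactly when $I_1=I_2=0$, and its
solution is unique.

Third, we show that a non-abelian charge changes $I_1$ and $I_2$
independently.
Let $\eta$ be a polynomial divisible by $(wv)^4$, and define $y,y_\pm,\ell$
by \eqref{eta} and \eqref{B}.
Then $B_*/xv$ and the right-hand side of \eqref{L} are polynomials
divisible by $w$.
We have
\[
Lw^j=\big[2j(2j+m-1)-2n\big]w^{j-1}-\big[2j(2j+n)-n\big]w^j .
\]
The first bracket vanishes for $j=1$, and the second is positive for
$j\ge1$.
So \eqref{L} has a polynomial solution $\xi$ divisible by $w$.
It follows that $f_3=-(\eta+\xi)/4w$ and $f_4=f_3+\eta/4$ are polynomials.
So is $f_5$, because \eqref{dB} gives
\[
wf_5=\frac\xi w-\partial_w\xi+\frac\eta w-\frac\eta2+\frac{B_*}{xv},
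\]
which vanishes at $w=0$.
We have constructed a regular variation of the connection that satisfies
\eqref{A} and \eqref{B}.
Its current is a multiple of $\Xi_3$.
The coefficient is rational in $w$ and, by the regularity statement, has
no poles, so it is a polynomial.

Let $\cE$ be the variation of the stress tensor produced by this field.
Its trace integrates to zero, because $\cA_0$ is a critical point of the
Yang--Mills action.
Insert \eqref{linstress} and \eqref{eta} in \eqref{Nrho}, \eqref{I1}, and
\eqref{I2}.
In $I_2$ exchange the order of integration, using
$\int_r^1dr/(rx)=\log\big((1+x)/r\big)$.
Integration by parts produces no boundary terms and gives
\begin{equation}
\begin{gathered}
I_1=2\int_0^1yW\,dr,\qquad W=vx^{m-4}(3m-7+v),\\
I_2=\int_0^1y\,\Big(\widetilde W-2mW\log\frac{1+x}r\Big)dr ,
\end{gathered}
\end{equation}
where $\widetilde W$ is rational in $x$ and $r$.
To obtain $W$, note that $\Delta$ is symmetric for the measure
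$vw^{(m+1)/2}dw$ and that
\[
(\Delta-3m-5)\,w^{-3/2}=-(3m-7+v)\,w^{-5/2}.
\]
The term $\widetilde W$ collects the contribution of $y_+$ and the terms in
which the logarithm is differentiated.
Since $W\not\equiv0$ and the logarithm is not rational in $x$ and $r$, the
two weights are linearly independent.
By the density of polynomials, $I_1$ and $I_2$ are independent functionals
of $\eta$.
Choose two polynomials $\eta$ on which they are independent, and let $\cV$
be spanned by the coefficients of the corresponding currents.

Given any right-hand side in $\cO_0^{\,7}$, there is now exactly one
$\hat k\in\cV$ for which $I_1=I_2=0$.
The linear equations thus have exactly one solution analytic on $[0,1]$.
It remains to place it in our Banach spaces.
Away from $w=0,1$ the equations can be solved for the highest derivatives.
The Yang--Mills equations give $\partial_w^2f_3$, $\partial_w^2f_4$, and
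$\partial_w^2f_5$.
The $t$, $\alpha-\beta$, $\alpha+\beta$, and $\sigma$ components of the
Einstein equation give in turn $\partial_wf_6$, $\partial_w^2f_1$,
$\partial_w^2f_2$, and $\partial_w^2f_7$.
This is a linear system of ordinary differential equations whose only
finite singular points lie on $[0,1]$, where the solution is already
holomorphic.
The solution therefore continues to the whole disc, and variation of
constants gives the required continuity at the boundary.
Hence $\LL_0$ is invertible.

Because $\LL_0^{-1}\mathbb K$ is compact, $\LL_\kappa$ is invertible for
all $\kappa$ outside a closed discrete set.
For such $\kappa\ne0$, the analytic implicit function theorem solves
$\Psi=0$ for $(f,\hat k)$ as analytic functions of $\eps$ that vanish at
$\eps=0$.
The field $\eps H$ then also vanishes at $\eps=0$, so $H_\eps$ and
$k_\eps=\hat k/\eps$ are analytic there.
This proves existence and (a).

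The divergence of \eqref{ym}, with $\nabla_au^a=0$, gives $u^aD_aH=0$.
The divergence of \eqref{ein} then gives
\[
\tfrac12(\Tr H)\,u^b\nabla_bu^a=-\Tr(HF^a{}_b)\,u^b .
\]
Since $\Tr H$ is constant on each streamline, multiplying by
$\Tr H/8E_p^2$ yields \eqref{geo}.
This proves (b).

Why must these solutions fail to be K\"ahler?
Undo the rescaling by $\kappa$ and consider the terms of first order in
$\eps$, which depend linearly on $k$.
They satisfy \eqref{A}--\eqref{C}.
By \eqref{linric} and \eqref{linstress} they also satisfy
\begin{equation}
\begin{gathered}
w\,\partial_rN+\frac{2-(n+1)v}r\,N=2\kappa\big(y_-+(m-1)y\big),\\
\kappa\rho=2m\,(2\kappa y_+-N).
\end{gathered}\label{D}
\end{equation}
Suppose that $\rho\equiv0$ at this order.
Then $N=2\kappa y_+$, and comparison of \eqref{D} with \eqref{A} gives
$\ell=-y_+-y_-/r$.
Equations \eqref{A}--\eqref{C} become a homogeneous first order system for
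$(y_+,y_-,y)$, whose solution space has dimension three.
For its zero solution $\ell=0$ as well.
The $su(n)$ current then vanishes by \eqref{action}, which forces
$k\in\cV$.
The polynomials $k$ with $\Tr H_0\equiv0$ therefore form a space of
dimension at most five.

Take $k$ outside this space, and suppose that $N\equiv0$.
Then \eqref{eta} holds, with $\eta=4(f_4-f_3)-2f_1$ analytic on $[0,1]$,
and \eqref{D} reduces to $(\Delta-3m-5)\eta=0$.
Hence $\eta=0$, $y_+=0$, and $\rho=0$, a contradiction.
So $\nu$ has a nonzero term of first order in $\eps$.
For small $\eps\ne0$ it is a nonzero analytic function of $x\in(0,1)$, and
by \eqref{nij} the Nijenhuis tensor is nonzero on an open dense set.

Now let $\psi$ be a local holomorphic function, so that
$d\psi=\psi_0\theta^0+\psi_i\theta^i$.
Where $\nu\ne0$, the $(0,2)$ part of $d^2\psi=0$ gives $\psi_i=0$.
Then
\[
0=\theta^0\wedge d(\psi_0\theta^0)
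=ia\,\psi_0\,\theta^0\wedge\alpha_i\wedge\beta_i ,
\]
so $\psi_0=0$ too.
Thus $d\psi$ vanishes on a dense set, which completes the proof of (c).
In canonical quantum theory the ratios of amplitudes are holomorphic
coordinates.
On these solutions no such coordinate survives, however large the finite
value of $E_p$.
This gives a precise form to the expectation of \cite{jmt} that
wavefunctions lose their preferred status.

Finally, how much energy does non-integrability cost?
This has an exact answer that requires neither symmetry nor smallness.
Let $F''$ be the $J$-anti-invariant part of $F$, and let $\Lambda F$ be the
contraction of $F$ with $\omega$.
The canonical value $\Lambda F_0$ is a constant multiple of the identity on
each of $\cQ$ and $\cL$.

\medskip
{\it Every smooth solution of \eqref{ein}--\eqref{lambda} on $\CP{n}$ whose
metric is compatible with $\omega$ satisfies}
\begin{equation}
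\begin{aligned}
\frac{\kappa}{2E_p}\int|u|^2\Tr H={}&\frac{n-1}4\int|\nabla J|^2\\
&+\kappa(n-2)\int\Big(2|F''|^2+|\Lambda F-\Lambda F_0|^2\Big).
\end{aligned}\label{sum}
\end{equation}

\noindent
Indeed, the trace of \eqref{ein} is
\[
\kappa\rho=(1-n)R-2n\lambda+\kappa(n-2)|F|^2 .
\]
All compatible metrics have the volume form $\omega^n/n!$.
Blair's formula (see \S2 of \cite{ad}) states that
$\int\big(R+\frac14|\nabla J|^2\big)$ has the same value for all of them.
The type decomposition of two-forms gives the pointwise identity, familiar
from Hermitian Yang--Mills theory,
\[
\Big(|F|^2-2|F''|^2-|\Lambda F|^2\Big)\frac{\omega^n}{n!}
=-\Tr(F\wedge F)\wedge\frac{\omega^{n-2}}{(n-2)!}.
\]
Since $d\omega=0$, the integral of the right-hand side is topological, and
so is $\int\Tr(\Lambda F_0\,\Lambda F)$.
Integrating the trace equation and subtracting the same equation for the
canonical geometry proves \eqref{sum}.

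For $\kappa>0$ every term on the right of \eqref{sum} is non-negative.
A solution with $H=0$, with traceless $H$, or more generally with
$\int\rho\le0$, is therefore K\"ahler.
The Hamiltonian source is necessary for the geometry envisioned in
\cite{jmt}.
On the solutions in (c) the right-hand side is positive and of order
$E_p^{-2}$, so $\int|u|^2\Tr H_0=0$.
The energy density on the space of events consequently takes both signs,
with local size $E_p^{-1}$ and a positive mean of size $E_p^{-2}$.

The scope of these results should be kept in view.
They hold at each finite $n$, with the compact gauge group
$U(n)\times U(1)$.
We have not located the exceptional couplings, obtained bounds uniform in
$n$, or treated the nonlinear Grassmannian proposed in \cite{jmt} for
$n=\infty$.
Our $H$ varies from one streamline to another and is not derived from
Matrix theory.
The sum rule concerns the space of events and does not determine the
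cosmological constant of spacetime.
Within these limits, the field equations, the non-integrability of $J$, and
the canonical limit are mutually consistent in every dimension $n\ge2$.

\end{document}
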